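\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\m}{\mathbf{m}}
\renewcommand{\arraystretch}{1.4}

\begin{document}

\title[Rational Cherednik algebras of finite general linear groups]{Irreducible Representations of Rational Cherednik Algebras of Finite General Linear Groups}
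\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rational Cherednik algebra of $GL_n(\F_q)$ over an algebraically closed field of the same characteristic as $\F_q$. We find the character of every irreducible representation in category $\mathcal O$, for all $n\ge 2$, all $q$, all lowest weights and all values of the parameters $t$ and $c$. Balagovi\'c and Chen had treated the trivial lowest weight, and the group $GL_2(\F_p)$ at generic $c$.
\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ generated by reflections of a vector space $\h$ over an algebraically closed field $\Bbbk$ gives rise to a family of rational Cherednik algebras $H_{t,c}(G,\h)$. Here $c$ is a class function on the reflections, and the scalar $t$ can be normalized to be $0$ or $1$. Each irreducible representation $\tau$ of $G$ is the lowest weight of an irreducible graded module $L_{t,c}(\tau)$. When $\Bbbk$ has characteristic $p>0$ these modules are finite dimensional, and the basic problem is to find their characters. This paper solves that problem for $G=GL_n(\F_q)$, $q=p^r$, $n\geq2$, with no restriction on $q,t,c$ or $\tau$.

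The study of these groups was begun by Balagovi\'c and Chen. The main theorems of \cite{BC1} give the character of $L_{t,c}(\triv)$ for all $t$ and $c$. The sequel \cite{BC2} treats all $\tau$ when $n=2$, $q$ is an odd prime and $c$ is generic. For $GL_2(\F_2)\cong S_3$ all cases are covered by Balagovi\'c and Barnes \cite{BB}. We know of no earlier character formulas for the remaining lowest weights when $n\ge3$ or $q\ne p$. For symmetric groups and the groups $G(m,r,n)$ in positive characteristic, see \cite{CK,DSa,DSu}.

The answer is best expressed in the parameters $\kappa_j=\sum_{u\in\F_q^\times}c_uu^j$, where $c_u$ is the value of $c$ on reflections of determinant $u$ on $\h^*$. The parameter $\kappa_j$ belongs to the twisted Steinberg representation $\St_j=\St\otimes\det^j$. Put $\pi=1$ if $t=0$ and $\pi=p$ if $t=1$. If $\kappa_j\notin t\F_p$, we show that $L_{t,c}(\St_j)$ has Hilbert series
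$$\frac{q^{n(n-1)/2}}{(1-z)^n}\,\bigl(1-z^{m(q^n-1)/(q-1)}\bigr)\prod_{i=1}^{n-1}\bigl(1-z^{\pi(q^i-1)}\bigr),$$
where $m$ is the least positive integer with $\kappa_{j+m}+tm=\kappa_j$.

At $t=0$, every other irreducible module has at most four nonzero graded pieces, each irreducible under $G$. All but at most $n(q-1)$ of the $q^{n-1}(q-1)$ lowest weights satisfy $L_{0,c}(\tau)=\tau$. At $t=1$, the other irreducible modules are Frobenius pullbacks of those at $t=0$, as long as no $\kappa_j$ lies in $\F_p^\times$. Each $\kappa_j\in\F_p^\times$ affects at most $n+1$ characters, and the corrections are given by explicit Schur polynomials in $n+1$ variables. As in \cite{BC1}, characters take values in the Grothendieck ring of $G$. One consequence is a negative answer to \cite[Question 3.8]{BC1}, which compares $t=0$ with $t=1$.

Our main tool is a sum formula for a Jantzen filtration. Both this filtration and the homotopy between the Koszul and Dunkl differentials were used in characteristic zero by Dunkl and Opdam \cite{DO}. In our setting the homotopy computes only the Steinberg part of the sum. We recover the rest from divisibility properties of characters and from a restriction on singular vectors.

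The results carry over to $SL_n(\F_q)$, with one exception which we do not settle. For odd $q$ the group $SL_2(\F_q)$ has two classes of reflections, and we need $c$ to take the same value on both.

The paper is organized as follows. Section 2 fixes notation and rewrites the Dunkl operators. Section 3 contains general results on characters, including the sum formula. Section 4 treats the Steinberg lowest weights with $\kappa_j\notin t\F_p$. Sections 5 and 6 complete the cases $t=0$ and $t=1$, and Section 7 deals with $SL_n(\F_q)$. The classification is stated in Theorems \ref{main0}, \ref{main1} and \ref{mainsl}.

\section{Definitions and basic properties}

\subsection{Notation}
Throughout, $\Bbbk$ is algebraically closed of characteristic $p$, $q=p^r$, $n\ge2$, $t\in\{0,1\}$, and $G=GL_n(\F_q)\subset\GG=GL_n(\Bbbk)$. Let $x_1,\dots,x_n$ and $y_1,\dots,y_n$ be dual bases of $\h^*$ and $\h$, and abbreviate the symmetric algebra $S\h^*$ to $S$. We identify group elements with their matrices \emph{on $\h^*$}, so that $x_i$ has weight $\varepsilon_i\in\Z^n$. Put
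$$\rho=(n-1,\dots,1,0),\qquad\omega_i=\varepsilon_1+\dots+\varepsilon_i,\qquad [n]_q=\frac{q^n-1}{q-1},\qquad\Delta=(n-1)(q-1).$$
Adding an integer to a weight means adding it to every entry. Weights are compared in the dominance order. The \emph{width} of a weight is its largest entry minus its smallest, and its \emph{differences} are the numbers $\lambda_i-\lambda_{i+1}$. The Frobenius twist $E^{(1)}$ of a representation $E$ is its pullback along the entrywise $p$-th power map.

\subsection{Representations of $GL_n(\F_q)$}
We use the following standard facts \cite{Hu,J}. Let $F(\lambda)$ be the irreducible rational $\GG$-module of highest weight $\lambda$. The irreducible $\Bbbk G$-modules are the $F(\lambda)$ with $\lambda$ \emph{$q$-restricted}, that is, with all differences in $[0,q-1]$. The weight $\lambda$ is determined up to adding a multiple of $q-1$. If $\lambda^0$ is $p$-restricted, then $F(\lambda^0+p\lambda^1)=F(\lambda^0)\otimes F(\lambda^1)^{(1)}$. By the linkage principle, the multiset of residues modulo $p$ of the entries of $\lambda+\rho$ is constant on each block of $\GG$.

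The Steinberg module $\St_j=F(j+(q-1)\rho)$ is a Weyl module of dimension $q^{n(n-1)/2}$. It is projective for $G$, and it lifts to an ordinary irreducible character which is nonzero exactly on the semisimple elements. For $m=nj+i$ with $0\le i\le n$, define
$$\tau_m=F\bigl(j+(q-1)\rho+(0^{n-i},1^i)\bigr).$$
Thus $\tau_{nj}=\St_j$, and the $G$-module $\tau_m$ depends only on $m$ modulo $n(q-1)$. Among the irreducible $G$-modules, the $\St_j$ are those whose highest weight has width $\Delta$, and the other $\tau_m$ are those of width $\Delta-1$.

Let $P\subset G$ be the stabilizer of the line through $x_1$, and let $U$ be its unipotent radical. By Smith's theorem (see \cite[Lemma 2.5]{He} and its proof), for $q$-restricted $\lambda$ the invariants and coinvariants of $U$ are the irreducible $\F_q^\times\times GL_{n-1}(\F_q)$-modules
\begin{equation}\label{smith}
F(\lambda)^U=F(\lambda_1)\boxtimes F(\lambda_2,\dots,\lambda_n),\qquad F(\lambda)_U=F(\lambda_n)\boxtimes F(\lambda_1,\dots,\lambda_{n-1}).
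\end{equation}
They are spanned by the weight vectors whose weights have first entry $\lambda_1$ and $\lambda_n$ respectively. In particular $F(\lambda)^U$ is the socle of $F(\lambda)$ as a $P$-module.

\subsection{Reflections}
A reflection acts on $\h^*$ by $s.x=x-(\alpha_s^\vee,x)\alpha_s$, and its conjugacy class is determined by its determinant. So a parameter is a family $c=(c_u)_{u\in\F_q^\times}$. Equivalently, it is an arbitrary family of scalars
$$\kappa_j=\sum_{u\in\F_q^\times}c_uu^j,\qquad j\in\Z/(q-1).$$
The letter $\alpha$ denotes a nonzero $\F_q$-linear combination of the $x_i$, and sums over $\alpha$ run over one vector from each line. Let $G_\alpha=\{g\in G\mid(1-g)\h^*\subseteq\Bbbk\alpha\}$, and let $U_\alpha$ be its subgroup of elements of determinant $1$. Thus $U_{x_1}=U$. Define
$$N_\alpha=\sum_{g\in U_\alpha}g,\qquad Z_\alpha=\sum_{g\in G_\alpha}c_{\det g}\,g,\qquad Z=\sum_\alpha Z_\alpha.$$
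The element $Z$ is central in $\Bbbk G$. We write $Z(\tau)$ for its value on an irreducible representation $\tau$. Note that
\begin{equation}\label{factor}
Z_{x_1}=N_{x_1}\sum_uc_u\diag(u,1,\dots,1).
\end{equation}

\begin{lemma}\label{norm}
Let $\tau$ be irreducible. If $\tau$ is not a Steinberg module, then $N_\alpha$ and $Z_\alpha$ vanish on $\tau$. If $\tau$ is not one of the $\tau_m$, they also vanish on $\h^*\otimes\tau$. On $\St_j$ we have $Z_\alpha=\kappa_jN_\alpha$ and $\sum_\alpha N_\alpha=1$, so $Z(\St_j)=\kappa_j$.
\end{lemma}
\begin{proof}
Take $\alpha=x_1$. The element of $U$ with off-diagonal entries $b_2,\dots,b_n$ acts on a rational module as $\sum_\nu b^\nu E_\nu$, where $E_\nu$ raises the first entry of weights by $|\nu|$. The sum of $b^\nu$ over $\F_q^{n-1}$ is zero unless all $\nu_i\ge q-1$. So $N_{x_1}$ raises the first entry by at least $\Delta$. Together with \eqref{factor}, this proves everything except $\sum N_\alpha=1$. The Steinberg character vanishes on nontrivial unipotent elements, so the central element $\sum N_\alpha$ acts on $\St_j$ by the number of lines, which is $[n]_q\equiv1\pmod p$.
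\end{proof}

\begin{defn}
An irreducible representation $\tau$ is \emph{null} if $Z(\tau)=0$. Equivalently, all $Z_\alpha$ vanish on $\tau$.
\end{defn}
The only irreducible representations which are not null are the $\St_j$ with $\kappa_j\ne0$.

\subsection{Verma modules and Dunkl operators}
We follow the conventions of \cite[Section 2]{BC1}. The algebra $H_{t,c}$ is the quotient of $\Bbbk G\ltimes T(\h\oplus\h^*)$ by the relations
$$[x,x']=[y,y']=0,\qquad[y,x]=t(y,x)-\sum_sc_s(y,\alpha_s)(\alpha_s^\vee,x)s.$$
Category $\mathcal O$ consists of its finite dimensional graded modules. The Verma module $M_{t,c}(\tau)=S\otimes\tau$ has a unique irreducible graded quotient $L_{t,c}(\tau)$. Up to shifts, these quotients are all the irreducible objects of $\mathcal O$. A homogeneous vector killed by $\h$ is called \emph{singular}. Twisting by a power of $\det$ shifts the indices of the $\St_j$ and the $\kappa_j$ simultaneously.

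Grouping the reflections by the line through $\alpha_s$, we can write the action of $y\in\h$ on $S\otimes\tau$ as
\begin{equation}\label{dunkl}
D_y=t\partial_y+\sum_\alpha\frac{(y,\alpha)}{\alpha}\,(Z_\alpha-1\otimes Z_\alpha),
\end{equation}
where the first $Z_\alpha$ acts diagonally. Hence, on every graded subquotient of $M_{t,c}(\tau)$,
\begin{equation}\label{euler}
\sum_ix_iy_i=t\deg+Z-Z(\tau).
\end{equation}
If $\tau$ is null, then $\phi_\alpha=\alpha^{-1}Z_\alpha$ is an operator of degree $-1$ on $S\otimes\tau$, and $D_y=t\partial_y+\sum_\alpha(y,\alpha)\phi_\alpha$. Directly from the definition, for $x\in\h^*$, $g\in G$ and $g'\in U_\alpha$,
\begin{equation}\label{phi}
[\phi_\alpha,x]\in\Bbbk G,\qquad g\phi_\alpha g^{-1}=\phi_{g.\alpha},\qquad g'\phi_\alpha=\phi_\alpha g'=\phi_\alpha.
\end{equation}

\subsection{Contravariant form}
The assignment $x_i\leftrightarrow y_i$, $g\mapsto g^T$ is an anti-involution of $H_{t,c}$. A \emph{contravariant form} on a graded module is a symmetric bilinear form for which this anti-involution gives adjoints and distinct degrees are orthogonal. The usual contravariant form on $\tau=F(\lambda)$ extends to such a form on $M_{t,c}(\tau)$, and $L_{t,c}(\tau)$ is the quotient by its radical.

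\begin{lemma}\label{top}
Let $V$ be a nonzero module in $\mathcal O$.
\begin{itemize}
\item[a)] If $V$ is irreducible, its top graded piece is irreducible under $G$ and is the socle of $V$ as an $S$-module.
\item[b)] Suppose $V$ has a nondegenerate contravariant form. If every nonzero graded submodule contains the top piece, or if $V$ is a quotient of a shifted Verma module, then $V$ is irreducible.
\end{itemize}
\end{lemma}
\begin{proof}
a) A $G$-submodule $E\subseteq V_d$ killed by $\h^*$ generates the submodule $S\h\cdot E$, whose top piece is $E$.

b) Let $V'$ be a nonzero proper graded submodule. In the first case both $V'$ and $V'^\perp$ contain the top piece, so the form vanishes on that piece. In the second case $V'$ is orthogonal to the lowest piece, hence to $V$. Both conclusions contradict nondegeneracy.
\end{proof}

\section{Characters}

\subsection{Definition and divisibility properties}
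The character of a graded module $V$ is $\chi_V(z)=\sum_d[V_d]z^d$, with coefficients in the Grothendieck ring $K_0(G)$. We regard a symmetric Laurent polynomial in $X_1,\dots,X_n$ as a virtual character of $\GG$, and by restriction as an element of $K_0(G)$. Let $\m_\mu$ be the monomial symmetric function and let $A_\nu=\det(X_i^{\nu_l})$. By linkage,
\begin{equation}\label{link}
\begin{gathered}
\text{each exponent in $\ch F(\lambda)\cdot A_\rho$ is congruent modulo $p$ to a permutation of $\lambda+\rho$,}\\
\text{and its entries lie between the smallest and the largest entry of $\lambda+\rho$.}
\end{gathered}
\end{equation}
Recall that $\pi=1$ if $t=0$ and $\pi=p$ if $t=1$. Put
$$\Lambda=\prod_{i=1}^n(1-zX_i),\qquad\Gamma=\prod_{i=1}^n\frac{1-z^pX_i^p}{1-zX_i},\qquad\Pi_l=\prod_{i=1}^l\bigl(1-z^{\pi(q^i-1)}\bigr).$$
Thus $M_{t,c}(\tau)$ has character $[\tau]/\Lambda$, and $\Gamma$ is the character of $S/\langle x_1^p,\dots,x_n^p\rangle$. For polynomials $\eta,\eta'\in K_0(G)[z]$, we write $\eta\sim\eta'$ if $\Lambda(\eta-\eta')\in K_0(G)[z^p]$.

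\begin{lemma}\label{div}
Let $\eta\in K_0(G)[z]$.
\begin{itemize}
\item[a)] If $\eta\sim0$, then $\eta=\Gamma\cdot H(z^p)$ for a polynomial $H$.
\item[b)] Suppose $\Lambda\eta=\sum_{i\in\Z/(q-1)}\Psi_i[\St_i]$, where each $\Psi_i\in\Z[z]$ is a power of $z$ times a polynomial in $z^\pi$. Then $\Pi_{n-1}$ divides each $\Psi_i$. If $\Psi_i=0$ for all $i\ne0$, then $\Pi_n$ divides $\Psi_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Evaluate Brauer characters at a semisimple element $g$, whose eigenvalues lift to roots of unity $\zeta_i$ of order prime to $p$. The value of $\Lambda\eta$ is divisible by $\prod(1-\zeta_iz)$. If a polynomial $z^ef(z^\pi)$ is divisible by such a product, then $f(z)$ is divisible by $\prod(1-\zeta_i^\pi z)$, because $\zeta\mapsto\zeta^\pi$ is injective on these roots. This holds for both values of $\pi$.

In a), it follows that all values of the series $\eta/\Gamma=\Lambda\eta/\prod(1-z^pX_i^p)$ are polynomials in $z^p$.

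In b), the Steinberg character is nonzero at $g$, so $\sum_i\Psi_i(\det g)^i$ is divisible by $\prod(1-\zeta_lz)$. A nonzero element of degree $l$ over $\F_q$ is an eigenvalue of multiplicity $\lfloor n/l\rfloor$ of some semisimple $g$. This is also the multiplicity of its lift as a root of $\prod_{i\le n}(1-z^{q^i-1})$, which proves the last claim. For the first claim take $g=g'\oplus(u)$ with $g'\in GL_{n-1}(\F_q)$. Letting $u$ vary shows that each $\Psi_i$ is divisible by the product over the eigenvalues of $g'$, and we conclude in the same way.
\end{proof}

\subsection{Multiplicities of Steinberg modules}
For a symmetric Laurent polynomial $\psi$, let $[\psi:\St_j]$ be the coefficient of $[\St_j]$ in its class. We use two known formulas:
\begin{align}
[\psi:\St_j]&=\sum_{\gamma}\bigl(\text{coefficient of $X^{j+q\gamma}$ in $\psi A_\gamma$}\bigr),\label{st1}\\
[\psi\,\St_0:\St_j]&=\frac1{n!}\sum_{w\in S_n}\langle\psi,{\det}^j\rangle_{T_w}.\label{st2}
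\end{align}
In \eqref{st1}, $\gamma$ runs over the strictly decreasing elements of $\Z^n$. This is \cite[Proposition 2.5]{WW}, attributed there to Pillen, written in terms of characters. In \eqref{st2}, $T_w$ is the maximal torus of type $w$. It is the product of the groups $\F_{q^l}^\times$ over the cycle lengths $l$ of $w$, and the weights trivial on it are the $q\gamma-w\gamma$ with $\gamma\in\Z^n$. The formula restates the character identity $\St_0^2=\frac1{n!}\sum_w\mathrm{Ind}_{T_w}^G1$ of \cite[Section 7]{DL}.

For strictly decreasing $\gamma$ we have $q\gamma-w\gamma\ge(q-1)\gamma$, with equality only for $w=1$. If the weights of $\psi$ are all $\le\nu$, a nonzero term in \eqref{st1} therefore requires
\begin{equation}\label{dom}
j+(q-1)\gamma\le\nu.
\end{equation}
When equality holds, the term is the multiplicity of $\nu$ in $\psi$. When $\nu$ is dominant of width at most $\Delta$, \eqref{dom} forces $\gamma\in\rho+\Z$. This gives the next lemma.

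\begin{lemma}\label{easy}
Let $E$ be a rational module with a unique highest weight $\nu$, of multiplicity one and width at most $\Delta$. If $\nu=j+(q-1)\rho$, then $[E:\St_j]=1$. If the sum of the entries of $\nu-(q-1)\rho$ is not divisible by $n$, then no Steinberg module occurs in $E$.\qed
\end{lemma}

For $0\le a\le n-1$ and $1\le k\le p-1$, let $\mu(a,k)=(p,\dots,p,k,0,\dots,0)$, with $a$ entries equal to $p$. The following proposition is close to the decompositions of projective modules found by Ballard, Chastkofsky and Jantzen (see \cite{Hu,WW}). We prove the form we need.

\begin{prop}\label{mult}
Let $\lambda$ be $q$-restricted and $\mu=\mu(a,k)$. Then $[\m_\mu F(\lambda):\St_j]$ is $1$ if $\lambda+\mu=j+(q-1)\gamma$ for a strictly decreasing $\gamma\in\Z^n$, and is $0$ otherwise. Such a $\gamma$ lies in $\rho+\Z$, unless $q=p$ and $F(\lambda)$ is one of the $\tau_m$.
\end{prop}
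\begin{proof}
The width of $\lambda+\mu$ is less than $n(q-1)$ unless $q=p$ and $\lambda$ has width at least $\Delta-1$. This proves the last claim.

Suppose first that $F(\lambda)$ is a Steinberg module. After a twist, $\lambda=(q-1)\rho$ and we can use \eqref{st2}. If $\gamma$ is not constant on some cycle of $w$, then $q\gamma-w\gamma$ has width at least $q+1>p$, as one sees at the places where the cycle reaches the maximum and the minimum of $\gamma$. So a permutation $\nu$ of $\mu$ agrees with $\det^j$ on $T_w$ exactly when $w\nu=\nu$ and all entries of $\mu$ are congruent to $j$ modulo $q-1$. The average number of fixed points of $w$ on the orbit of $\mu$ is $1$, and the claim follows.

Now let $\lambda$ have width less than $\Delta$. We must show that a nonzero term in \eqref{st1} has $\lambda+\mu=j+(q-1)\gamma$. Changing $j$ by a multiple of $q-1$, we may assume $\gamma_n=0$. By \eqref{dom} there are two cases.

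\textbf{Case 1: $\gamma=\rho$.} Write $\lambda=\lambda^0+p\lambda^1$, with $\lambda^0$ $p$-restricted and $\lambda^1$ $(q/p)$-restricted. Let $\psi$ be the sum of the terms of $\m_\mu\ch F(\lambda^0)A_\rho$ whose exponents have all entries congruent to $j$ modulo $p$. Then $\psi\ne0$. By \eqref{link}, one entry of $\lambda^0+\rho$ is congruent to $j-k$ and the others are congruent to $j$. Its differences lie in $[1,p]$, so
$$\lambda^0+\rho=j'+p\rho-\mu(a',k)\quad\text{for some $a'$ and some }j'\equiv j\pmod p.$$
By \eqref{link} again, the entries of the exponents of $\psi$ lie strictly between $j'-p$ and $j'+np$. As $\psi$ is antisymmetric, it is a multiple of $A_{j'+p\rho}$, and comparing degrees gives $a'=a$. It follows that the exponent $(j-j')/p+(q/p)\rho$ occurs in $\ch F(\lambda^1)A_\rho$. Since $\lambda^1$ is $(q/p)$-restricted, \eqref{link} forces this exponent to equal $\lambda^1+\rho$. Thus $\lambda+\mu=j+(q-1)\rho$.

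\textbf{Case 2: $q=p$, $\gamma=\rho+\omega_b$, and $\lambda$ has width $\Delta-1$.} After a twist, $\lambda=(p-1)\rho-\omega_i$. Here $1\le i,b\le n-1$. The first and last entries in \eqref{dom} give $j=0$. Since $A_\gamma=\m_{\omega_b}A_\rho$, \eqref{link} shows that a permutation of $\omega_i$ minus a permutation of $\omega_b$ is congruent to $\mu$ modulo $p$. These two vectors therefore differ in exactly one place, and $(b,k)$ is $(i-1,1)$ or $(i+1,p-1)$. Comparing degrees gives $pa+k=i+(p-1)b$, so $a=\min(i,b)$. Hence $\mu=\omega_i+(p-1)\omega_b$, as required.
\end{proof}

\subsection{The Koszul complex and a sum formula}\label{jantzen}
Let $V$ be a graded subquotient of $M_{t,c}(\tau)$. On $\bigwedge\h^*$, let $e_i$ be exterior multiplication by $x_i$ and let $\iota_i$ be contraction with $y_i$. The operators $\delta=\sum\iota_i\otimes x_i$ and $D=\sum e_i\otimes y_i$ on $\bigwedge\h^*\otimes V$ square to zero, commute with $G$ and preserve the total degree. The Euler characteristic of either complex is $\Lambda\chi_V$.

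\begin{lemma}\label{koszul}
In total degree $e$ we have $\delta D+D\delta=te+Z-Z(\tau)$. So if an irreducible representation $\sigma$ occurs in the homology of $\delta$ in degree $e$, and in particular if $[\sigma]z^e$ occurs in $\Lambda\chi_V$, then $te+Z(\sigma)=Z(\tau)$.
\end{lemma}
\begin{proof}
The computation is the same as in characteristic zero \cite{DO}. We have $\delta D+D\delta=1\otimes\sum x_iy_i+\sum e_i\iota_l\otimes[y_i,x_l]$. A reflection $s$ acts on $\bigwedge\h^*$ as $1-\sum(y_i,\alpha_s)(\alpha_s^\vee,x_l)e_i\iota_l$. So the second sum is $t$ times the exterior degree, plus $Z-1\otimes Z$. Now use \eqref{euler}.
\end{proof}

Consider a line of parameters $c+\epsilon c'$. Let $Q$ be a finite dimensional graded quotient of $S\otimes\tau$ by a fixed subspace which is a submodule for every $\epsilon$. Assume that $Q$ is irreducible when $\epsilon$ is transcendental. The contravariant form embeds $\widetilde Q=Q\otimes\Bbbk[[\epsilon]]$ in its contravariant dual $\widetilde Q^\vee$, and defines the Jantzen filtration $Q\supset J^1\supseteq J^2\supseteq\cdots$ by $H_{t,c}$-submodules. We use its standard properties (see \cite[II.8]{J}): $Q/J^1=L_{t,c}(\tau)$, each $J^i/J^{i+1}$ has a nondegenerate contravariant form, and
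$$C=\sum_{i\ge1}\chi_{J^i}$$
is the character of $\widetilde Q^\vee/\widetilde Q$.

\begin{prop}\label{sum}
Suppose that $\theta=te+\kappa_j-Z(\tau)$, as a function of $\epsilon$, has a simple zero at $0$. Then $[\St_j]z^e$ has the same coefficient in $\Lambda C$ as in
$$\Lambda\chi_Q\sum_{l=1}^n\frac{zX_l}{1-zX_l}.$$
\end{prop}
\begin{proof}
Let $\mathcal C^i(V)=\Hom_G(\St_j,\bigwedge^i\h^*\otimes V_{e-i})$. This is an exact functor of $V$. After inverting $\epsilon$, the modules $\widetilde Q$ and $\widetilde Q^\vee$ coincide, and both $\delta$ and $D$ are exact on $\mathcal C^\bullet$ by Lemma \ref{koszul}. The differential $\delta$ on $\mathcal C^\bullet(\widetilde Q)$ does not depend on $\epsilon$. Nor does $D$ on $\mathcal C^\bullet(\widetilde Q^\vee)$, since there $y_i$ acts as the transpose of $x_i$. So these two complexes are already exact over $\Bbbk[[\epsilon]]$.

Let $\mathcal K^i$ be the kernel of $\delta$ on $\mathcal C^i(\widetilde Q)$. On it $\delta D=\theta$, so the modules $\mathcal A^i=\mathcal K^i\oplus D\mathcal K^{i-1}$ form an exact subcomplex for $D$. Moreover $\delta$ identifies $\mathcal C^i(\widetilde Q)/\mathcal A^i$ with $\mathcal K^{i-1}/\theta\mathcal K^{i-1}$. The complex $\mathcal C^\bullet(\widetilde Q^\vee)/\mathcal A^\bullet$ is exact and finite dimensional, so its Euler characteristic is zero. Therefore
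$$\sum_i(-1)^i\dim\mathcal C^i(\widetilde Q^\vee/\widetilde Q)=\sum_i(-1)^i\rank\mathcal K^i=-\sum_i(-1)^ii\,\rank\mathcal C^i(\widetilde Q).$$
The second equality uses $\rank\mathcal C^i=\rank\mathcal K^i+\rank\mathcal K^{i-1}$. The two ends are the coefficients of $[\St_j]z^e$ in $\Lambda C$ and in $-z\frac{d\Lambda}{dz}\chi_Q$.
\end{proof}

\section{Description of $L_{t,c}(\St_j)$ for $\kappa_j\notin t\F_p$}

We first construct $n$ commuting endomorphisms of the Verma module.

\begin{lemma}\label{endo}
Let $\kappa_0\notin t\F_p$. There is a graded subspace of $S\otimes\St_0$, depending only on $t$ and $\kappa_0$, which is a submodule for all values of the other $\kappa_i$, and whose quotient $Q$ has character $\Pi_n[\St_0]/\Lambda$ and is finite dimensional.
\end{lemma}
\begin{proof}
Write $M=S\otimes\St_0$ and $\kappa=\kappa_0$. After inverting all the $\alpha$, consider the KZ operators
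$$\nabla_y=t\partial_y-\kappa\sum_\alpha\frac{(y,\alpha)}\alpha\otimes N_\alpha=D_y-\sum_\alpha\frac{(y,\alpha)}\alpha Z_\alpha.$$
They commute by the usual criterion for logarithmic connections. Indeed $U_\alpha$ preserves every plane through $\alpha$, so $N_\alpha$ commutes with the sum of the $N_{\alpha'}$ over the lines in that plane. For $0\le i\le n$ put
$$\nabla_i=\sum_lx_l^{q^i}\nabla_{y_l}=t\sum_lx_l^{q^i}\partial_{y_l}-\kappa\sum_\alpha\alpha^{q^i-1}\otimes N_\alpha.$$
This operator preserves $M$, commutes with $G$ and has degree $q^i-1$. By Lemma \ref{norm}, $\nabla_0=t\deg-\kappa$. For $i\ge1$ the $\nabla_i$ commute with each other and with all $\nabla_y$. Also $[\nabla_i,x_l]=tx_l^{q^i}$ commutes with $\nabla_i$, so $\nabla_i^\pi$ is $S$-linear. Hence $\nabla_1^\pi,\dots,\nabla_n^\pi$ are commuting $H_{t,c}$-endomorphisms of $M$. Let $Q=M/\sum_{i\ge1}\nabla_i^\pi M$.

We claim that the fiber of $Q$ at any point $\xi\ne0$ of $\h$ is zero. The coordinatewise $q$-th power map is bijective and semilinear, so there are $b_1,\dots,b_n\in\Bbbk$ with $\xi_l=\sum_ib_i\xi_l^{q^i}$ for all $l$. Put $\Theta=\nabla_0-\sum b_i\nabla_i$. Its vector field vanishes at $\xi$, so it acts on the fiber of $M$ there. Since $\alpha(\xi)=\sum b_i\alpha(\xi)^{q^i}$, it acts as
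$$-\kappa\sum_{\alpha(\xi)=0}N_\alpha.$$
The $\alpha$ in this sum span a proper subspace. Each of the groups $U_\alpha$ lies in the stabilizer of that subspace and meets its unipotent radical nontrivially. So these $N_\alpha$ lie in the radical of the group algebra of the stabilizer, and $\Theta$ is nilpotent on the fiber.

If $t=0$, then $\sum b_i\nabla_i=-\kappa-\Theta$ is invertible on the fiber. If $t=1$, then $[\nabla_0,\nabla_i]=-\nabla_i$ for $i\geq 1$, and Jacobson's formula for the $p$-th power of a sum gives
$$\sum_ib_i^p\nabla_i^p=(\kappa-\kappa^p)-(\Theta^p-\Theta).$$
This too is invertible on the fiber, and the claim follows.

Thus $Q$ is finite dimensional. The module $M$ is free over $S$, so it is Cohen--Macaulay of dimension $n$ over the commutative graded algebra $S[\nabla_1^\pi,\dots,\nabla_n^\pi]$. The $\nabla_i^\pi$ form a system of parameters for it, hence a regular sequence. This gives the character.
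\end{proof}

\begin{prop}\label{steinberg}
Let $\kappa_j\notin t\F_p$, and let $m$ be the least positive integer with $\kappa_{j+m}+tm=\kappa_j$. Then $m\le\pi(q-1)$ and
\begin{equation}\label{stchar}
\chi_{L_{t,c}(\St_j)}=\frac{\Pi_{n-1}}{\Lambda}\Bigl([\St_j]-z^{m[n]_q}[\St_{j+m}]\Bigr).
\end{equation}
\end{prop}
\begin{proof}
After a twist, $j=0$. For any positive integer $m$, let $\eta_m$ be the right side of \eqref{stchar}. It is a polynomial. Indeed, an eigenvalue $\zeta$ of $g\in G$ of degree $l$ over $\F_q$ has multiplicity at most $\lfloor(n-1)/l\rfloor$, unless all eigenvalues are conjugate to $\zeta$. In that case the multiplicity is larger by one, and $\det g=\zeta^{[n]_q}$ provides the extra zero.

Take $Q$ from Lemma \ref{endo}, and deform $\kappa_i$ to $\kappa_i+\epsilon$ for all $i\ne0$. For transcendental $\epsilon$, Lemma \ref{koszul} shows that a proper graded submodule $J$ has $\Lambda\chi_J=\Psi_0[\St_0]$, with $\Psi_0\in z^\pi\Z[z^\pi]$ and $\deg\Psi_0\le\deg\Pi_n$. By Lemma \ref{div} b), $J=0$. So Section \ref{jantzen} applies. By Lemma \ref{top} a), the $S$-socle of $Q$ is its top piece, and is irreducible under $G$.

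Let $i\not\equiv0\pmod{q-1}$. The weight $b\varepsilon_l$ agrees with $\det^i$ on $T_w$ exactly when $w$ is an $n$-cycle and $b\equiv i[n]_q\pmod{q^n-1}$. By \eqref{st2}, $[\m_{b\varepsilon_1}\St_0:\St_i]$ is $1$ for these $b$ and $0$ for all others. Put
$$\mathcal M=\{m\mid0<m<\pi(q-1),\ \kappa_m+tm=\kappa_0\}.$$
By Lemma \ref{koszul} and Proposition \ref{sum}, $\Lambda C$ is $\Pi_{n-1}\sum_{m\in\mathcal M}z^{m[n]_q}[\St_m]$ plus an element of $\Z[z^\pi][\St_0]$. The degree argument just used for $J$, applied to the difference of the two sides, now gives
$$C=\sum_{m\in\mathcal M}(\chi_Q-\eta_m).$$

Write $L=L_{t,c}(\St_0)$. If $\mathcal M$ is empty, then $\chi_L=\chi_Q=\eta_{\pi(q-1)}$. If $\mathcal M=\{m\}$, the top piece of $Q$ is counted once in $C$. Every nonzero $J^i$ contains that piece, so $J^2=0$ and $\chi_L=\eta_m$.

In general let $m=\min\mathcal M$. Keeping $\kappa_0$ and $\kappa_m$ and making the other parameters generic replaces $\mathcal M$ by $\{m\}$. The rank of the contravariant form can only drop under specialization, so $\deg\chi_L\le\deg\eta_m$. On the other hand, the lowest term of $C$ is $z^{m[n]_q}[\St_m]$, so this is also the lowest term of $\chi_{J^1}$. Thus $\Lambda(\chi_L-\eta_m)$ involves only degrees $e$ with $m[n]_q<e\le m[n]_q+\deg\Pi_{n-1}$. It is divisible by $\Pi_{n-1}$, by Lemmas \ref{koszul} and \ref{div} b), so it is zero.
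\end{proof}

\section{Description of $L_{0,c}(\tau)$ for $GL_n(\F_q)$}

\subsection{Maps between the representations $\tau_m$}
Write $m=nj+i$ with $0\le i<n$, and put $s=n-i$. If $\tau_m$ has highest weight $\lambda$, then $\tau_{m+1}$ has highest weight $\lambda'=\lambda+\varepsilon_s$. Let $\tau'_\bullet$ denote the analogous modules for $GL_{n-1}(\F_q)$, and let $m'=(n-1)j+i$. By \eqref{smith},
\begin{equation}\label{levi}
x_1\otimes\tau_m^U\cong(\tau_{m+1})_U\cong F(j+1)\boxtimes\tau'_{m'}.
\end{equation}

\begin{lemma}\label{maps}
\begin{itemize}
\item[a)] There is a nonzero $\GG$-map $f_m:\h^*\otimes\tau_m\to\tau_{m+1}$. If $v^+$ is a highest weight vector, then so is $f_m(x_s\otimes v^+)$, and $f_m(x_l\otimes v^+)=0$ for $l<s$.
\item[b)] The space $\mathcal E_m=\Hom_P(\h^*\otimes\tau_m,(\tau_{m+1})_U)$ is spanned by the map induced by $f_m$, unless $q=2$ and $n\mid m$. In that case it has a basis induced by $f_m$ and by a $G$-map $f':\h^*\otimes\St_0\to\St_0$, which is unique up to a scalar.
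\end{itemize}
\end{lemma}
\begin{proof}
a) Let $H^0(\lambda')$ be the induced module with socle $F(\lambda')$. The module $\h\otimes H^0(\lambda')$ has a good filtration with sections $H^0(\lambda'-\varepsilon_l)$, for the dominant $\lambda'-\varepsilon_l$. Since $\lambda+\rho\equiv j+(0^s,1^{n-s})\pmod p$, the sections in the block of $\lambda$ have $l\ge s$. The weight $\lambda$ is the smallest of these, so $H^0(\lambda)$ is a submodule. This gives a nonzero map $\h^*\otimes F(\lambda)\to H^0(\lambda')$.

An irreducible quotient of the image has highest weight $\lambda+\varepsilon_l$ for some $l$. Here $l\ge s$ by dominance and $l\le s$ by linkage. As $F(\lambda')$ occurs in $H^0(\lambda')$ only as the socle, the image is $F(\lambda')$. The remaining claims follow by comparing weights, because $\h^*\otimes v^+$ generates $\h^*\otimes\tau_m$ under the lower triangular matrices.

b) We use induction on $n$, proving at the same time that $\dim\Hom_G(\h^*\otimes\tau_m,\tau_{m+1})=1$. This second statement is trivial for $n=1$. For $i=0$ it follows from Lemma \ref{easy} applied to $\h\otimes\tau_{m+1}$. For $i>0$ it follows from b), since the space embeds in $\mathcal E_m$.

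Filtering $\h^*$ by $\Bbbk x_1$ gives
$$\dim\mathcal E_m\le\dim\Hom_P\bigl(x_1\otimes(\tau_m)_U,(\tau_{m+1})_U\bigr)+\dim\Hom_P\bigl(\h^*/\Bbbk x_1\otimes(\tau_m)_U,(\tau_{m+1})_U\bigr).$$
If $i>0$, then $(\tau_m)_U=F(j+1)\boxtimes\tau'_{m'-1}$. The second term is $1$ by induction, and the first is $0$ unless $n=q=2$. For $n=q=2$ we have $\mathcal E_m=\Hom_P(\h^*,\Bbbk)$, which is one dimensional.

If $i=0$, then $(\tau_m)_U=F(j)\boxtimes\tau'_{m'}$. The first term is $1$, and the second is $0$ unless $q=2$. For $q=2$, Proposition \ref{mult} gives $[\h^*\otimes\St_0:\St_0]=1$, and this also holds in rank one. So $f'$ exists and the second term is $1$. The maps induced by $f_m$ and $f'$ are independent, as the largest $G$-submodules of their kernels differ.
\end{proof}

\subsection{Irreducible modules with null lowest weight}
Let $\tau$ be null. Let $K=K(\tau)$ be the quotient of $S\otimes\tau$ by its largest proper graded subspace stable under $S$, $G$ and all $\phi_\alpha$. It is an $H_{0,c}$-module which maps onto $L_{0,c}(\tau)$. It is finite dimensional, since invariant polynomials of positive degree act on it by zero. By \eqref{phi}, no nonzero element of positive degree in $K$ is killed by all the $\phi_\alpha$.

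\begin{lemma}\label{chain}
Suppose $d\geq0$ and $K_{d+1}\ne0$. Then $K_d\cong\tau_m$ for some $m$, and:
\begin{itemize}
\item[a)] the multiplication $\h^*\otimes K_d\to K_{d+1}$ can be identified with $f_m$, or else $q=2$, $n\mid m$ and it can be identified with $f'$;
\item[b)] $\kappa_j\ne0$ for $j=\lceil(m+1)/n\rceil$;
\item[c)] if $K_{d+1}$ is a Steinberg module, every $\alpha$ acts injectively on $K_d$;
\item[d)] $d=0$ or $n\mid m$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $K_d\cong\tau_m$ by Lemma \ref{norm} if $d=0$, and by a) and induction if $d>0$.

a) By \eqref{phi} and \eqref{levi}, the map $\psi(x\otimes v)=x_1\otimes\phi_{x_1}(xv)$ belongs to $\mathcal E_m$. The kernel of the multiplication is the largest $G$-submodule of $\Ker\psi$. So Lemma \ref{maps} proves the claim unless $q=2$ and $n\mid m$.

In that case rescale $c$ to $1$, so that everything is defined over $\F_2$. Let $\psi_1,\psi_2$ be induced by $f_m,f'$. We must exclude $\psi=\psi_1+\psi_2$, which would give $K_{d+1}=\tau_{m+1}\oplus\St_0$. All three maps would then be nonzero on $x_1\otimes K_d$. For $\psi$, this is because $\phi_{x_1}x_1=Z_{x_1}\ne0$ on $K_d$. For $\psi_1$, it is because $f_m(x_1\otimes-)$ takes a lowest weight vector to a lowest weight vector. For $\psi_2$, note that $x_1\phi_{x_1}=Z_{x_1}$ is nonzero on the summand $\St_0$. So $f'(x_1\otimes-)$ is nonzero on the $P$-socle $K_d^U$, and is therefore bijective. But $\Hom_P(\St_0,(\St_0)_U)$ has only one nonzero element over $\F_2$, a contradiction.

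b) Let $e$ be the idempotent in the group algebra of $\{\diag(u,1,\dots,1)\}$ belonging to the characters $u^l$ with $\kappa_l\ne0$. By \eqref{factor}, $\phi_{x_1}=\phi_{x_1}e$. On $K_{d+1}$ the map $\phi_{x_1}$ is nonzero and factors through $(K_{d+1})_U$, where this group acts by $u^j$.

c) By b), $x_1\phi_{x_1}=Z_{x_1}$ is nonzero on $K_{d+1}$. So $x_1$ is nonzero on the irreducible $P$-socle $K_d^U$, and hence injective on $K_d$. All $\alpha$ are conjugate to $x_1$.

d) Otherwise the multiplications out of $K_{d-1}$ and $K_d$ are $f_{m-1}$ and $f_m$, and the three highest weights are $\lambda$, $\lambda+\varepsilon_s$ and $\lambda+\varepsilon_s+\varepsilon_{s-1}$ for some $s\geq2$. For a highest weight vector $v^+\in K_{d-1}$, Lemma \ref{maps} a) gives $x_{s-1}x_sv^+\ne0$ and $x_{s-1}v^+=0$. This is impossible, since $x_{s-1}$ and $x_s$ commute.
\end{proof}

\begin{thm}\label{main0}
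Let $G=GL_n(\F_q)$, $n\ge2$. The characters of $L_{0,c}(\tau)$, for all $\tau$ and all $c$, are as follows. In the last four rows $j=\lceil(m+1)/n\rceil$.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$\tau$&conditions&$\chi_{L_{0,c}(\tau)}(z)$\\ \hline\hline
$\St_j$&$\kappa_j\ne0$&formula \eqref{stchar}\\ \hline
not one of the $\tau_m$&none&$[\tau]$\\ \hline
$\tau_m$, null&$\kappa_j=0$&$[\tau_m]$\\ \hline
$\tau_m$, null&$\kappa_j\ne0$, and either $m\ne nj-1$ or $\kappa_{j+1}=0$&$[\tau_m]+[\tau_{m+1}]z$\\ \hline
$\tau_m$, $m=nj-1$&$\kappa_j\kappa_{j+1}\ne0$, $q>2$&$[\tau_m]+[\St_j]z+[\tau_{m+2}]z^2$\\ \hline
$\tau_m$, $m=nj-1$&$c\ne0$, $q=2$&$[\tau_m]+[\St_j](z+z^2)+[\tau_{m+2}]z^3$\\ \hline
\end{tabular}
\end{center}
For null $\tau$ we have $L_{0,c}(\tau)=K(\tau)$.
\end{thm}
\begin{proof}
The first row is Proposition \ref{steinberg}. In the next two rows $K_1=0$ by Lemma \ref{chain}.

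Now let $\tau=\tau_m$ be null with $\kappa_j\ne0$. The pieces of $K$ are irreducible, so $L=L_{0,c}(\tau)$ is a truncation of $K$. By Lemma \ref{koszul}, only null representations occur in the Koszul homology of $L$. This has two consequences. First, $L_1\ne0$, because $\bigwedge^{nj-m}\h^*\otimes\tau_m$ contains $\St_j$ by Lemma \ref{easy}. Second, if the top piece of $L$ is $\St_j$, then $\bigwedge^n\h^*\otimes\St_j=\St_{j+1}$ lies in the homology, so $\kappa_{j+1}=0$. With Lemma \ref{chain} b) and d), this proves the fourth and fifth rows, and $L=K$ in all cases.

In the last row, the pieces are $\tau_m$, then $b\ge1$ copies of $\St_0$, then $\tau_{m+2}$. In degree $2$ the Koszul complex is $\bigwedge^2\h^*\otimes\tau_m\to\h^*\otimes\St_0\to L_2$. The Steinberg module occurs in the middle term, but not in the first (Lemma \ref{easy}) or in the homology. So $b\ge2$. If $b\ge3$, the operators $f'(x\otimes-)$ on $\St_0$ commute, and so have a common eigenvalue $\xi\in\h$. By Lemma \ref{chain} c), $\alpha(\xi)\ne0$ for all $\alpha$, so $\xi$ has trivial stabilizer in $G$. Its orbit consists of common eigenvalues, which contradicts $\dim\St_0<|G|$. So $b=2$.
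\end{proof}

\section{Description of $L_{1,c}(\tau)$ for $GL_n(\F_q)$}

\subsection{Frobenius pullbacks}
In this section $t=1$. Define a parameter $\tilde c$ by $\tilde c_{u^p}=c_u$, or equivalently $\tilde\kappa_j=\kappa_{pj}$. Every irreducible $G$-module can be written uniquely as $\tau=\tilde\tau^{(1)}$. If $q=p$, then $\tilde c=c$ and $\tilde\tau=\tau$. Let $\tau$ be null. Then $\tilde\tau$ is null for $\tilde c$, and we put
$$R=R(\tau)=L_{0,\tilde c}(\tilde\tau)^{(1)}=R_0\oplus\dots\oplus R_h,\qquad R_h\ne0.$$
The pieces $R_d$ are given by Theorem \ref{main0}. In particular $R_0=\tau$ and $h\le3$.

Let $S'=\Bbbk[x_1^p,\dots,x_n^p]$. The substitution $x_i\mapsto x_i^p$ identifies $(S\otimes\tilde\tau)^{(1)}$ with $S'\otimes\tau$. It carries the family of operators $\phi_\alpha$ for $\tilde c$ to the family $\phi'_\alpha=\alpha^{-p}Z_\alpha$. By Theorem \ref{main0}, $R=(S'\otimes\tau)/I$ with $I$ stable under all $\phi'_\alpha$. On $S'\otimes\tau$ we have $\phi_\alpha=\alpha^{p-1}\phi'_\alpha$. So, by \eqref{phi}, $SI$ is stable under all $\phi_\alpha$ as well as all $\partial_y$. Hence
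$$Q=Q(\tau)=S\otimes_{S'}R,\qquad\text{with }\chi_{Q(\tau)}=\Gamma\cdot\chi_{R(\tau)}(z^p),$$
is a quotient of the Verma module for every parameter proportional to $c$. By Lemma \ref{top} a) applied to $R$, its $S$-socle is its top piece $(x_1\cdots x_n)^{p-1}\otimes R_h$. So every nonzero graded submodule of $Q$ contains the top piece.

\begin{lemma}\label{nosing}
Let $E\subseteq Q_{pd}$ be an irreducible $G$-submodule, with $1\le d\le h$. If $d=h$, assume that $E\cong R_h$. Then $E$ does not consist of singular vectors.
\end{lemma}
\begin{proof}
Suppose it does. By \eqref{euler}, $E$ is null, so $x_1\phi_{x_1}E=0$. As a vector space, $Q$ is the direct sum of the spaces $x^\nu\otimes R$ with all $\nu_i<p$. The kernel of $x_1$ is the sum of the spaces $x^\nu\otimes\Ker(x_1^p|_R)$ with $\nu_1=p-1$. By Lemma \ref{chain} c) and d), $x_1^p$ is injective on $R_i$ for $i\le h-2$. So $\phi_{x_1}E=0$ if $d<h$.

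If $d=h$, we get $\phi_{x_1}E\subseteq x_1^{p-1}\otimes R_{h-1}^U$. Choose an isomorphism $\vartheta:R_h\to E$. Both $\phi_{x_1}\vartheta$ and the nonzero map $\phi_{x_1}|_{1\otimes R_h}$ factor through $(R_h)_U$. By \eqref{smith} and Schur's lemma, the first is a scalar multiple $b$ of the second. By conjugation the same holds for all $\alpha$, with the same $b$. So for $v\in R_h$ and $y\in\h$,
$$0=D_y\vartheta v=\partial_y\vartheta v+b\sum_\alpha(y,\alpha)\alpha^{p-1}\otimes\phi'_\alpha v.$$
Apply $\partial_y^{p-1}$. Since $\partial_y^p=0$, we obtain $b\sum_\alpha(y,\alpha)^p\phi'_\alpha v=0$. The operators $\sum_\alpha(y,\alpha)^p\phi'_\alpha$ are the Dunkl operators of the irreducible module $L_{0,\tilde c}(\tilde\tau)$, so they do not all vanish on $R_h$. Hence $b=0$.

In both cases all $\phi_\alpha$ kill $E$, and therefore so do all $\partial_y$. Then $E\subseteq1\otimes R_d$, where the $\phi_\alpha=\alpha^{p-1}\otimes\phi'_\alpha$ have no common kernel. This is a contradiction.
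\end{proof}

\subsection{Special parameters}
\begin{defn}
An index $j$ is \emph{special} if $\kappa_j\in\F_p^\times$. For such $j$, let $k=k_j\in\{1,\dots,p-1\}$ satisfy $\kappa_j=-k$, and put
$$\sigma_{j,a}=F\bigl(j+(q-1)\rho-\mu(a,k)\bigr),\qquad0\le a\le n-1.$$
For $1\le a\le n-1$, let $\nu=(\nu_0>\dots>\nu_n)$ list the integers $0,p,\dots,(n-1)p$ and $(n-a)p-k$. Put
$$\beta_{j,a}=[F(j+(q-p)\rho)]\cdot z^{\nu_0-n}\,s_{(\nu_0-n,\,\nu_1-n+1,\,\dots,\,\nu_n)}(z^{-1},X_1,\dots,X_n),$$
where $s$ denotes a Schur polynomial in $n+1$ variables. We use the symbols $\sigma_{j,a}$ and $\beta_{j,a}$ only for special $j$.
\end{defn}

\begin{lemma}\label{beta}
The polynomial $\beta_{j,a}$ has degree $n(p-1)-p$, constant term $[\sigma_{j,a-1}]$ and leading coefficient $[\sigma_{j,a}\otimes\det^{p-1}]$. The only term of $\Lambda\beta_{j,a}$ of degree prime to $p$ is $(-1)^az^{(a-1)p+k}[\St_j]$.
\end{lemma}
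\begin{proof}
We have $\ch F((q-p)\rho)=A_{q\rho}/A_{p\rho}$. Expanding the numerator of the Schur polynomial along the row of $z^{-1}$ gives
\begin{equation}\label{pure}
\Lambda\beta_{j,a}={\det}^j\,\frac{A_{q\rho}}{A_{p\rho}}\sum_{i=0}^n(-1)^iz^{\nu_0-\nu_i}\frac{A_{\nu\setminus\nu_i}}{A_\rho}.
\end{equation}
Deleting $\nu_0$, $\nu_a$ or $\nu_n$ leaves $p\rho-\mu(a-1,k)$, $p\rho$ or $p+p\rho-\mu(a,k)$ respectively. It remains to check that a Weyl module with $\lambda+\rho=p\rho-\mu(a',k)$ is irreducible. If $F(\lambda')$ is a composition factor, the entries of $\lambda'+\rho$ lie strictly between $-p$ and $(n-1)p$, and $n-1$ of them are divisible by $p$. These must be $0,p,\dots,(n-2)p$, and the sum determines the remaining entry. So $\lambda'=\lambda$.
\end{proof}

The alternating sum in \eqref{pure} is of the kind that occurs for the pure resolutions of Eisenbud, Fl\o ystad and Weyman \cite{EFW} in characteristic zero.

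For null $\tau$, define
$$Y(\tau)=\begin{cases}z^{p(h+1)}\beta_{j,a}&\text{if the top piece $R_h$ of $R(\tau)$ is some $\sigma_{j,a}$ with $a\ge1$,}\\0&\text{otherwise.}\end{cases}$$
This is unambiguous. If $F(\lambda)=\sigma_{j,a}$ with $a\ge1$, then $a$ is the position of the first difference smaller than $q-1$, and $j\equiv\lambda_1+p\pmod{q-1}$. Similarly, $F(\lambda)=\sigma_{j,0}$ implies $j\equiv\lambda_n$. If $Y(\tau)\ne0$, it has the same leading term as $\chi_{Q(\tau)}$.

\begin{cor}\label{rigid}
Let $J_1\supseteq J_2\supseteq\cdots$ be proper graded submodules of $Q(\tau)$, almost all zero, such that $\sum\chi_{J_i}\sim Y(\tau)$. Then $\chi_{J_1}=Y(\tau)$ and $J_2=0$.
\end{cor}
\begin{proof}
By Lemma \ref{div} a), $\sum\chi_{J_i}-Y(\tau)=\Gamma\sum_{d=1}^hH_dz^{pd}$. Comparing top degrees shows that $H_h$ is a multiple of $[R_h]$. Suppose some $H_d\ne0$, and take $d$ minimal. Since $Y(\tau)$ is divisible by $z^{p(h+1)}$, the lowest term of $\sum\chi_{J_i}$ is $H_dz^{pd}$. The lowest piece of $J_1$ consists of singular vectors, and this contradicts Lemma \ref{nosing}. So $\sum\chi_{J_i}=Y(\tau)$. Each nonzero $J_i$ contains the top piece of $Q$, so there is at most one.
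\end{proof}

If no index is special, Lemma \ref{koszul} gives $\chi_J\sim0$ for every graded submodule $J$, and the corollary shows that $Q(\tau)$ is irreducible. This applies to the parameter $(1+\epsilon)c$ with $\epsilon$ transcendental. So for every $c$ we have the Jantzen filtration $J^i$ of $Q(\tau)$ along this line, and its sum $C$.

\begin{prop}\label{sum1}
If $\tau=\sigma_{j,0}$, then $C\sim Y(\tau)-\beta_{j,1}$. For all other null $\tau$, $C\sim Y(\tau)$.
\end{prop}
\begin{proof}
By Lemma \ref{koszul}, the terms of $\Lambda C$ of degree prime to $p$ are multiples of $[\St_j]z^e$ with $j$ special and $e\equiv k_j\pmod p$. Fix a special $j$, and put $k=k_j$ and $w=z^p$. We have $\Lambda\chi_Q=\chi_R(w)\prod_i(1-wX_i^p)$. The part of $\sum_l\frac{zX_l}{1-zX_l}\prod_i(1-wX_i^p)$ in degrees congruent to $k$ is
$$z^k\sum_lX_l^k\prod_{i\ne l}(1-wX_i^p)=z^k\sum_{a=0}^{n-1}(-w)^a\m_{\mu(a,k)}.$$
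By Proposition \ref{sum}, the index $j$ contributes $z^k[\St_j]\sum_dw^d\Phi(R_d)$, where
$$\Phi(E)=\sum_a(-w)^a[\m_{\mu(a,k)}E:\St_j].$$
In view of Lemma \ref{beta}, we must show that
\begin{equation}\label{claim}
\sum_{d=0}^hw^d\Phi(R_d)=[R_0:\sigma_{j,0}]+w^h\sum_{a\ge1}(-w)^a[R_h:\sigma_{j,a}].
\end{equation}
If $\tilde\tau$ is not one of the $\tau_m$, then $h=0$ and \eqref{claim} is Proposition \ref{mult}. Otherwise every $R_d$ has the form $\tau_m^{(1)}$. We distinguish three cases, reading off $\Phi$ from Proposition \ref{mult}.

\textbf{Case 1: $q>p$.} The differences of the highest weight of $\tau_m^{(1)}$ are congruent to $0$ or $-p$ modulo $q-1$. These residues are invariants of the $G$-module, since they describe the action of the diagonal matrices on the line fixed by the upper unitriangular ones. Each $\sigma_{j,a}$ has a difference congruent to $-k$ or $k-p$, and $q-1>p$. So no $\sigma_{j,a}$ has the form $\tau_m^{(1)}$, and both sides of \eqref{claim} vanish.

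\textbf{Case 2: $q=p>2$.} After a twist, $j=1$. The highest weight of a representation contributing to the $a$-th term of $\Phi$ is congruent to $(0^a,1-k,1^{n-1-a})$ modulo $p-1$. So both sides of \eqref{claim} vanish unless $k=1$ or $k=p-1$.

If $k=1$, the nonzero values are $\Phi(\tau_m)=(-w)^{n-1-m}$ for $0\le m\le n-1$, and the only $\sigma_{1,a}$ among the $\tau_m$ is $\sigma_{1,0}=\tau_{n-1}$. Since $\kappa_1\ne0$, Theorem \ref{main0} shows that the pieces of $R$ in this range, if there are any, are either a consecutive pair $\tau_m,\tau_{m+1}$ or the single piece $R_0=\tau_{n-1}$. The contributions of a pair cancel, which proves \eqref{claim}.

If $k=p-1$, the nonzero values are $\Phi(\tau_m)=(-w)^{n-m}$ for $1\le m\le n$, and the only $\sigma_{1,a}$ among the $\tau_m$ is $\sigma_{1,n-1}=\tau_1$. The pieces in this range, if there are any, are either a consecutive pair or the single piece $R_h=\tau_1$. Again \eqref{claim} follows.

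\textbf{Case 3: $q=2$.} Here $\Phi(\St_0)=\sum_{a<n}(-w)^a$, and $\Phi(\tau_m)=(1-w)(-w)^{n-1-m}$ for $1\le m\le n-1$. The $\sigma_{j,a}$ among the $\tau_m$ are $\sigma_{j,0}=\tau_{n-1}$ and $\sigma_{j,n-1}=\tau_1$. If $\tau=\tau_m$ with $1\le m\le n-2$, the pieces of $R$ are $\tau_m,\tau_{m+1}$, and both sides of \eqref{claim} vanish. If $\tau=\tau_{n-1}$, the left side is
$$(1-w)+(w+w^2)\sum_{a<n}(-w)^a+w^3(1-w)(-w)^{n-2}=1+w^3(-w)^{n-1},$$
which equals the right side.
\end{proof}

One more lemma is needed for the lowest weights $\sigma_{j,0}$. Its proof uses the freedom to change $q$.

\begin{lemma}\label{coker}
Let $\tau=\sigma_{j,0}$ and $k=k_j$. Then $S^k\h^*\otimes\tau$ has a unique $G$-submodule $E\cong\St_j$, and $(S\otimes\tau)/SE$ has the same graded dimension as $\beta_{j,1}$.
\end{lemma}
\begin{proof}
The first claim is Lemma \ref{easy}. Write $\tau=F^0\otimes F^1$, where $F^0=F((p-1)\rho-k\varepsilon_1)$ and $F^1=F(j+(q-p)\rho)$. Let $v^+\in F^0$ be a highest weight vector. The Weyl module of highest weight $(p-1)\rho$ is irreducible, so $x_1^k\otimes v^+$ generates a $\GG$-submodule $E^0\cong F((p-1)\rho)$, and $E=E^0\otimes F^1$. After cancelling $\dim F^1$, the second claim depends only on $n$, $p$ and $k$. We may therefore assume that $q>p$ and that $j$ is the only special index.

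Then $h=0$ by Case 1 above. Also $Y(\tau)=0$, since the highest weights of $\sigma_{j,0}$ and of $\sigma_{j,a}$ with $a\geq1$ have different first entries modulo $q-1$. So $C\sim\chi_Q-\beta_{j,1}$. Both sides have zero constant term and degree at most $\deg\Gamma$, so they are equal by Lemma \ref{div} a). The top degree gives $J^2=0$, and $J^1$ is irreducible by Lemma \ref{top} b). By \eqref{pure} its lowest piece is $E$. Thus $Q/SE$ has character $\beta_{j,1}$.

Finally, the span of the spaces $x_i^p\otimes F^0$ is the irreducible $\GG$-module $\h^{*(1)}\otimes F^0$. It contains $x_1^p\otimes v^+\in SE^0$, so it lies in $SE^0$. Hence $(S\otimes\tau)/SE=Q/SE$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main1}
Let $G=GL_n(\F_q)$, $n\ge2$. The characters of $L_{1,c}(\tau)$, for all $\tau$ and all $c$, are as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$\tau$&conditions&$\chi_{L_{1,c}(\tau)}(z)$\\ \hline\hline
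$\St_j$&$\kappa_j\notin\F_p$&formula \eqref{stchar}\\ \hline
null&not of the form $\sigma_{j,0}$&$\Gamma\cdot\chi_{R(\tau)}(z^p)-Y(\tau)$\\ \hline
$\sigma_{j,0}$&$\kappa_j\in\F_p^\times$&$\beta_{j,1}$\\ \hline
$\St_j$&$\kappa_j\in\F_p^\times$&$z^{-k_j}\bigl(\Gamma\cdot\chi_{R(\sigma_{j,0})}(z^p)-Y(\sigma_{j,0})-\beta_{j,1}\bigr)$\\ \hline
\end{tabular}
\end{center}
\end{thm}
\begin{proof}
The first row is Proposition \ref{steinberg}. In the second row, Proposition \ref{sum1} and Corollary \ref{rigid} give $\chi_{J^1}=Y(\tau)$ and $J^2=0$. Note that $J^1$ is then zero or irreducible, by Lemma \ref{top} b).

Now let $\tau=\sigma_{j,0}$. By Proposition \ref{sum1},
\begin{equation}\label{last}
C\sim\chi_Q-\beta_{j,1}+Y(\tau).
\end{equation}
Neither side has a constant term, so by Lemma \ref{div} a) they agree in degrees less than $p$. In particular the lowest piece of $J^1$ is the module $E$ of Lemma \ref{coker}, and $L=L_{1,c}(\tau)$ is a quotient of $(S\otimes\tau)/SE$.

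Suppose $n\ge3$. The highest weight of $\sigma_{j,1}$ has two differences smaller than $q-1$. So $\sigma_{j,1}$ falls under the second row. It is not of the form $\tau_m^{(1)}$, for the same reason if $q=p$ and by Case 1 above if $q>p$, so it has $h=0$. The radical of $Q(\sigma_{j,1})$ is therefore irreducible with character $z^p\beta_{j,1}$. Its lowest weight is $\sigma_{j,0}$, so $\chi_L=\beta_{j,1}$.

Suppose $n=2$. By Lemma \ref{coker}, $L$ lives in degrees less than $p$. In these degrees $SE\subseteq J^1$, and $SE$ has the same graded dimension as $C$. So $\chi_{J^1}=C$ in these degrees, and again $\chi_L=\beta_{j,1}$. This proves the third row.

By Lemma \ref{coker}, it follows that $J^1$ is generated by $E$. Subtracting $\chi_{J^1}=\chi_Q-\beta_{j,1}$ from \eqref{last} gives $\sum_{i\ge2}\chi_{J^i}\sim Y(\tau)$, so $\chi_{J^2}=Y(\tau)$ by Corollary \ref{rigid}. The module $J^1/J^2$ is generated by its lowest piece $E\cong\St_j$, in degree $k_j$, and has a nondegenerate contravariant form. By Lemma \ref{top} b) it is a shift of $L_{1,c}(\St_j)$. This proves the last row.
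\end{proof}

\subsection{Examples and remarks}

\begin{example}
For $GL_3(\F_2)$ and $t=c=1$, the lowest weights $\triv$, $\h$ and $\h^*$ give the Hilbert series $1+3z$, $3+z$ and $3(1+z^2)(1+z)^3$. The Steinberg lowest weight gives
$$8+17z+27z^2+32z^3+32z^4+27z^5+17z^6+8z^7.$$
For $GL_2(\F_2)$ and $t=c=1$, the last row of Theorem \ref{main1} gives $(2-z-z^3-z^5-z^7+2z^8)/(1-z)^2$, in agreement with \cite{BB}.
\end{example}

\begin{rem}
The trivial representation has the form $\sigma_{j,a}$ only when $(n,q)=(2,p)$ or $(3,2)$, and the form $\tau_m$ only when $(n,q)=(2,2)$. These are exactly the exceptional cases in \cite[Section 4]{BC1}. For $(n,q)=(2,p)$, the conditions $\sum c_u=1$ and $\sum uc_u=-1$ found there are $\kappa_0=1$ and $\kappa_1=-1$. For the other groups the dependence on $c$ is still present, but it is carried by lowest weights close to the Steinberg module.
\end{rem}

\begin{rem}
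For generic $c$ and every $\tau$, Theorems \ref{main0} and \ref{main1} give
$$\chi_{L_{1,c}(\tau^{(1)})}(z)=\Gamma\cdot\chi_{L_{0,\tilde c}(\tau)^{(1)}}(z^p).$$
Write the Hilbert series of $L_{1,c}(\tau)$ as $\bigl(\frac{1-z^p}{1-z}\bigr)^nh_1(z^p)$, and that of $L_{0,c}(\tau)$ as $h_0(z)$. Question 3.8 of \cite{BC1} asks whether $h_0\le h_1$ coefficientwise. For $q=p$ we get equality. For every $q>p$ the inequality fails at $\tau=\tau_1$. This representation is not of the form $\tau_m^{(1)}$, so $h_1$ is constant, while $h_0$ is not. For example, $GL_2(\F_4)$ has $h_0=2+4z+2z^2$ and $h_1=2$.
\end{rem}

\section{Description of $L_{t,c}(\tau)$ for $SL_n(\F_q)$}

The irreducible representations of $SL_n(\F_q)$ are the restrictions of those of $GL_n(\F_q)$. Its reflections are the transvections, and they form a single conjugacy class if $n\ge3$ or $p=2$ \cite[Section 5]{BC1}.

\begin{thm}\label{mainsl}
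Let the parameter for $SL_n(\F_q)$ take the same value $c$ on all reflections, which is automatic if $n\ge3$ or $p=2$. Let $\tau$ be an irreducible representation of $GL_n(\F_q)$. The character of the irreducible $H_{t,c}(SL_n(\F_q),\h)$-module with lowest weight $\tau|_{SL_n(\F_q)}$ is the restriction of the character given by Theorem \ref{main0} or \ref{main1}, with $\kappa_j=c$ for all $j$. In particular, for $c\notin t\F_p$ the module with Steinberg lowest weight has dimension $\pi^n|SL_n(\F_q)|$.
\end{thm}
\begin{proof}
We argue as in \cite[Lemma 5.1]{BC1}. Extend the parameter to $GL_n(\F_q)$ by zero on the semisimple reflections, so that all $\kappa_j$ equal $c$. The two groups then have the same Dunkl operators on $S\otimes\tau$, hence the same contravariant form and the same irreducible quotient. The dimension follows from \eqref{stchar}, in which $m=\pi$.
\end{proof}

\end{document}
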